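\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\bks}{\backslash}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{Im}
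\DeclareMathOperator{\re}{Re}

\title[Poles of the exterior cube $L$-function of $\GU_6$]
{A short proof of the theorem on the poles of the exterior cube $L$-function of $\GU_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of L.~Zhang's theorem on the poles of the partial exterior cube
$L$-function of a generic cuspidal representation of $\GU_6$. We keep the
Ginzburg--Rallis integral, but choose the cusp form during the unfolding, so that the
ramified and archimedean places contribute only the Mellin transform of a compactly
supported function. No theory of local zeta integrals is needed at those places.
One calculation of highest weight vectors treats all the remaining places, split or inert.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E=F[\sqrt\tau]$ be a quadratic extension of a number field $F$, with conjugation
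$x\mapsto\bar x$, and let $\BA$ be the adele ring of $F$. Write $w_3$ for the antidiagonal
permutation matrix of size $3$, and put
\[
J=\begin{pmatrix}&w_3\\-w_3&\end{pmatrix},\qquad
G=\GU_6=\{g\in\mathrm{Res}_{E/F}\GL_6 : {}^t\bar gJg=\lambda(g)J,\ \lambda(g)\in\BG_m\}.
\]
The $L$-group of $G$ is
\[
{}^LG=(\GL_6(\BC)\times\GL_1(\BC))\rtimes\langle\sigma\rangle,\qquad
\sigma(g,a)=(J\,{}^tg^{-1}J^{-1},\,a\det g).
\]
Its representation $\wedge^3$ on $V=\wedge^3\BC^6$ is given by $(g,a)\mapsto a\wedge^3(g)$,
with $\sigma$ fixing $e_1\wedge e_2\wedge e_3$.

Let $\pi$ be an irreducible unitary cuspidal automorphic representation of $G(\BA)$ with
central character $\omega_\pi$, and let $\chi$ be a unitary character of
$F^\times\bks\BA^\times$. Put $\omega=\omega_\pi|_{\BA^\times}\cdot\chi^2$. We make the
customary normalization that $\omega$ is trivial on the diagonal
$\mathbb R_{>0}\subset F_\infty^\times$; this only fixes the origin of the variable $s$.
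Let $S$ be any finite set of places containing the archimedean places and those at which
$E$, $\pi$ or $\chi$ ramifies. Our purpose is to reprove the main theorem of Zhang's paper
\cite{Zh19}.

\begin{thm}[{\cite[Theorem 1.1]{Zh19}}]\label{thm:main}
Suppose that $\pi$ is globally generic. Then $L^S(s,\pi\otimes\chi,\wedge^3)$ continues
meromorphically to $\BC$. If $\omega$ is a nontrivial quadratic character, its poles are
at most simple and lie in $\{0,1\}$. For every other $\omega$ it is entire.
\end{thm}

Zhang's proof adapts the integral which Ginzburg and Rallis \cite{GR00} found for $\GL_6$.
This integral $\CZ^*(s,\varphi,f)$ pairs a cusp form $\varphi$ with a normalized Siegel
Eisenstein series on $\GSp_6\subset G$. We use the same integral. Given $s_0\in\BC$, we
construct finitely many pairs $(\varphi_j,f_j)$ such that
\begin{equation}\label{eq:main}
\sum_j\CZ^*(s,\varphi_j,f_j)=\varepsilon(s)\,L^S(s,\pi\otimes\chi,\wedge^3),
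\qquad \varepsilon\text{ entire},\quad \varepsilon(s_0)\ne0 .
\end{equation}
The argument is shorter than that of \cite{Zh19} in two respects.

The first concerns the places in $S$. There \cite{Zh19} needs the convergence, meromorphic
continuation and nonvanishing of the local zeta integrals. These rest on asymptotic
expansions of Whittaker functions, and their proofs are left to the analogy with
\cite{GR00}. We need none of these statements. Lemma~\ref{lm:unfold} performs one step of the
unfolding and shows that, after a change of cusp form, the new integral can be taken over
the places outside $S$ only. Its convergence follows from the boundedness of cusp forms.
Three applications of this lemma give the Euler product, and two more give the vanishing
period which excludes poles when $\omega=1$.

The second concerns the places outside $S$. In \cite{Zh19} the split places are referred to
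\cite{GR00}. At an inert place the $L$-factor is expressed through the spin and standard
factors of $\GSp_6$, and these are multiplied out by a Pieri rule for
$\mathrm{Spin}_7(\BC)$. We observe instead that $\sigma$ fixes every highest weight vector
in $\Sym V$ (Lemma~\ref{lm:sym}). The split and inert calculations then coincide, and no
tensor product has to be decomposed.

Several ingredients are borrowed. The order of the Fourier expansions is that of
\cite{GR00,Zh19}. Dixmier--Malliavin factorization and convolution along unipotent groups
are familiar tools for proving the nonvanishing of local integrals, as in \cite{JS90}; here
they are applied to the global periods. The decomposition of $\Sym V$ under $\GL_6(\BC)$ is
due to Brion \cite{Br83}, and we reprove it in Freudenthal's coordinates. The vanishing of
the period follows the argument of Dijols and Prasad \cite{DP19}. Its use when $\omega=1$ is
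as in \cite{Zh19}, on the pattern of Ikeda's work \cite{Ik92} on triple product
$L$-functions.

No result of \cite{GR00} or \cite{Zh19} is assumed. Beyond textbook facts, we quote the
poles and residues of the Siegel Eisenstein series (Lemma~\ref{lm:Eis}), the continuity of
Eisenstein series in the section (Lemma~\ref{lm:smooth}), the Dixmier--Malliavin theorem
\eqref{eq:DM}, and the Casselman--Shalika formula \eqref{eq:CS}.

Section~\ref{sec:global} defines the integral and unfolds it. Section~\ref{sec:local}
computes the local factors outside $S$. Section~\ref{sec:poles} proves \eqref{eq:main} and
Theorem~\ref{thm:main}.

\section{Integral representation}\label{sec:global}

Replacing $\pi$ by $\pi\otimes(\chi\circ\lambda)$, we assume from now on that $\chi=1$.
Thus $\omega=\omega_\pi|_{\BA^\times}$.

Let $H=\GSp_6$ be the subgroup of $G$ fixed by conjugation. Denote by $Z$ its center, by
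$T$ its diagonal torus, and by $K=\prod_\nu K_\nu$ the standard maximal compact subgroup of
$H(\BA)$. We shall use the elements
\[
t(y)=\diag(y,y,1,y,1,1),\quad
n(x)=\diag\left(I_2,\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right),I_2\right),\quad
w=\diag\left(I_2,\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right),I_2\right)
\]
of $H$. Write $\BA=F_S\times\BA^S$ and $[X]=X(F)\bks X(\BA)$. Quotients $[X]$ of finite
volume are given volume one.

Let $V_\pi$ be the space of smooth vectors of $\pi$, and $V_\pi^S$ the subspace fixed by
$\prod_{\nu\notin S}G(\CO_\nu)$. The elements of $V_\pi$ are bounded, and rapidly decreasing
on Siegel sets of $H$ modulo $Z$. Write $g\varphi$ for the right translate of $\varphi$, and
$\xi*\varphi=\int_X\xi(x)\,x\varphi\,dx$ for a function $\xi$ on a subgroup $X$ of $G(\BA)$.
Suppose that $X$ is $K_S$, or the group of $F_S$-points of a subgroup of $G$. By the theorem
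of Dixmier and Malliavin \cite{DM78}, each $\varphi\in V_\pi^S$ is a finite sum
\begin{equation}\label{eq:DM}
\varphi=\sum_j\xi_j*\varphi_j,\qquad \xi_j\in C_c^\infty(X),\quad \varphi_j\in V_\pi^S .
\end{equation}
The same holds with $V_\pi$ and $\BA$ in place of $V^S_\pi$ and $F_S$.

\subsection{The global integral}
Let $P$ be the upper triangular Siegel parabolic subgroup of $H$. Its derived group $P^0$
is the product of $\SL_3$ and the unipotent radical, and
$P=(Z\times t(\BG_m))\ltimes P^0$. For $p\in P(\BA)$ with upper left block $g$ and similitude
factor $\lambda$, put
\[
\eta_s(p)=\omega(\lambda^{-2}\det g)\,\bigl|\lambda^{-3}(\det g)^2\bigr|^{s+1/2}.
\]
Then $\eta_s=\omega^{-1}$ on $Z(\BA)$ and $\eta_s(t(y))=|y|^{s+1/2}$, while
$\delta_P(t(y))=|y|^2$.

By a \emph{section} we mean a family of smooth functions $f_s$ on $H(\BA)$ with
$f_s(ph)=\eta_s(p)f_s(h)$, whose restriction $f$ to $K$ is independent of $s$ and right
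$K_\nu$-invariant for $\nu\notin S$. For $\re s$ large, and then by continuation, define
\begin{gather*}
b^S(s)=L^S(2s+1,\omega)L^S(4s,\omega^2),\qquad
\CE^*(h,f_s)=b^S(s)\sum_{\gamma\in P(F)\bks H(F)}f_s(\gamma h),\\
\CZ^*(s,\varphi,f)=\int_{Z(\BA)H(F)\bks H(\BA)}\varphi(h)\,\CE^*(h,f_s)\,dh .
\end{gather*}

Let $Q\subset\Sp_6$ be the stabilizer of the line $Fe_1$. Denote by $\CE_Q(g,\phi_z)$ the
Eisenstein series attached to a standard section $\phi_z$ of the representation unitarily
induced from the character $|\cdot|^z\otimes1$ of its Levi subgroup $\GL_1\times\Sp_4$.
It is holomorphic at $z=0$. For the spherical section, its residue at $z=3$ is a nonzero
constant.

\begin{lm}[Ikeda]\label{lm:Eis}
Let $f$ be $K$-finite. The poles of $\CE^*(h,f_s)$ are at most simple.
\begin{enumerate}
\item If $\omega^2\ne1$, there are none.
\item If $\omega^2=1$ and $\omega\ne1$, they lie in $\{0,1\}$.
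\item If $\omega=1$, they lie in $\{-\frac12,0,1,\frac32\}$. If $\CR$ is the residue at one
of them and $h\in K_\infty H(\BA_{\mathrm{fin}})$, then the function $g\mapsto\CR(gh)$ on
$\Sp_6(\BA)$ is either constant or of the form $\CE_Q(g,\phi_0)$.
\end{enumerate}
\end{lm}

This is the case $n=3$ of \cite[Propositions 1.6 and 1.10]{Ik92}, where the variable is
$2s-1$, together with the standard fact that the residue at the rightmost pole is constant.
Ikeda states his results for good sections on $\Sp_6$. They apply because
\begin{equation}\label{eq:H}
H(\BA)=Z(\BA)\,\Sp_6(\BA)\,K_\infty H(\BA_{\mathrm{fin}})
\end{equation}
and $g\mapsto b^S(s)f_s(gh)$ is a good section for $h$ as in (3). The latter holds in $S$ by
\cite[Lemma 1.3]{Ik92}, and outside $S$ by the Gindikin--Karpelevich formula. The functional
equation preserves good sections, so the residues at $0$ and $-\frac12$ are also residues at
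$1$ and $\frac32$.

The passage to smooth sections is a general property of Eisenstein series.

\begin{lm}[\cite{La08}; see also \cite{BK14}]\label{lm:smooth}
Suppose that $(s-s_0)^m\CE^*(\cdot,f_s)$ is holomorphic near $s_0$ for all $K$-finite $f$.
Then for all smooth $f$ it is holomorphic near $s_0$, with values in the functions of
moderate growth, and it depends continuously on $f$.
\end{lm}

We now remove the Eisenstein series from the problem. Consider the Mellin transform
\[
\CM(s,\varphi)=\int_{F^\times\bks\BA^\times}\int_{[P^0]}\varphi(p\,t(y))\,dp\;|y|^{s-3/2}\,d^\times y .
\]

\begin{lm}\label{lm:Mellin}
Let $\varphi\in V_\pi^S$. For $\re s$ large, $\CM(s,\varphi)$ converges absolutely and
$b^S(s)\CM(s,\varphi)$ is a finite sum $\sum_j\CZ^*(s,\varphi_j,f_j)$.
\end{lm}

\begin{proof}
For $\re s$ large, unfolding the Eisenstein series gives
\[
\CZ^*(s,\varphi,f)=b^S(s)\int_{K_S}f(k)\,\CM(s,k\varphi)\,dk,
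\]
and the integral over $(p,y,k)$ converges absolutely even with $f$ replaced by $1$. Apply
\eqref{eq:DM} with $X=K_S$. This shows that $\CM(s,\varphi)$ converges absolutely and equals
$\sum_j\int_{K_S}\xi_j(k)\CM(s,k\varphi_j)\,dk$. For $p\in P(F_S)\cap K_S$ we have
$\CM(s,pk\varphi_j)=\eta_0(p)^{-1}\CM(s,k\varphi_j)$. So we may replace $\xi_j$ by
\[
f_j(k)=\int_{P(F_S)\cap K_S}\xi_j(pk)\,\eta_0(p)^{-1}\,dp ,
\]
which defines a section.
\end{proof}

\subsection{Fourier expansions}
Fix a nontrivial character $\psi$ of $F\bks\BA$, and write $\im(x+y\sqrt\tau)=y$. For a
unipotent subgroup $U\subset G$ and an $F$-homomorphism $\theta\colon U\to\BG_a$, put
\[
\varphi_\theta(g)=\int_{[U]}\varphi(ug)\,\psi(\theta(u))^{-1}\,du .
\]
If $l$ normalizes $U$, put $\theta^l(u)=\theta(lul^{-1})$.

Let $N$ be the group of upper unitriangular matrices in $G$. For $I\subset\{1,2,3\}$, let
$N_I\subset N$ be the unipotent radical of the stabilizer of the isotropic subspaces
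$\langle e_1,\dots,e_i\rangle$, $i\in I$. Consider the following five sets of data.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|l|l|l}
i&U&\text{entries}&\theta(u)&L\subset\Sp_6\\ \hline
1&N_3&u_{14},u_{15},u_{24}&\im u_{24}&\SL_3\text{ on }\langle e_1,e_2,e_3\rangle\\
2&N_{13}&u_{12},u_{13}&\im(u_{12}+u_{24})&\SL_2\text{ on }\langle e_2,e_3\rangle\\
3&N_{12}&u_{23}&\im(u_{12}+u_{24})&n(\BG_a)\\ \hline
4&N_1&u_{12},u_{13},u_{14},u_{15}&\im u_{12}&\Sp_4\text{ on }\langle e_2,e_3,e_4,e_5\rangle\\
5&N_{12}&u_{23},u_{24}&\im(u_{12}+u_{23})&\SL_2\text{ on }\langle e_3,e_4\rangle
\end{array}
\]
In the first two rows $L$ lies in the Levi subgroup of $P$. In each row the imaginary parts
of the listed entries define a surjective homomorphism $U\to\BG_a^r$. Let $U^\circ$ be its
kernel, and let $\Omega$ be the $r$-dimensional affine space of homomorphisms $U\to\BG_a$
which agree with $\theta$ on $U^\circ$. The group $L$ normalizes $U$ and $U^\circ$ and acts on
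$\Omega$. Let $L_\theta$ be the stabilizer of $\theta$. The action is as follows.
\begin{itemize}
\item For $i=3$ we have $\theta^{n(x)}=\theta-x\im u_{23}$. So $L$ acts simply transitively.
\item For $i=1,2,4,5$, the group $L$ fixes the point $\theta_0=0,\ \im u_{24},\ 0,\ \im u_{12}$
respectively. With $\theta_0$ as origin, $\Omega$ is the standard representation of $L$
shown in the table, and $\theta$ is its first basis vector. So $L$ is transitive on
$\Omega\smallsetminus\{\theta_0\}$. As $\theta_0$ vanishes on $N_3,N_1,N_1,N_2$
respectively, cuspidality gives $\varphi_{\theta_0}=0$.
\end{itemize}

Extend $\theta$ to $LU^\circ$ and to $L_\theta U$, trivially on $L$ and on $L_\theta$, and
define the periods
\[
\CP_i(\varphi)=\int_{[LU^\circ]}\varphi(x)\psi(\theta(x))^{-1}dx,\qquad
\CP'_i(\varphi)=\int_{[L_\theta U]}\varphi(x)\psi(\theta(x))^{-1}dx .
\]
For $i=1,2,4$, the pair $(L_\theta U,\theta)$ of row $i$ is the pair $(LU^\circ,\theta)$ of
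row $i+1$. For example, when $i=2$ both groups are $\{u\in N:\im u_{23}=0\}$. Hence
\begin{equation}\label{eq:chain}
\CP'_1=\CP_2,\qquad \CP'_2=\CP_3,\qquad \CP'_4=\CP_5 .
\end{equation}
Note that $\CP_1$ is the period over $P^0$, and $\CP_4$ is the period over the stabilizer
$Q^0$ of $e_1$ in $\Sp_6$, both with trivial character.

\begin{lm}\label{lm:unfold}
\begin{enumerate}
\item For every $i$ and every $\varphi\in V_\pi$ we have, with absolute convergence,
\[
\CP_i(\varphi)=\int_{L_\theta(\BA)\bks L(\BA)}\CP'_i(l\varphi)\,dl .
\]
\item Let $i\le3$ and $\varphi\in V_\pi^S$. There is $\varphi^\sharp\in V_\pi^S$ such that,
for all $y\in\BA^\times$ and $g\in H(\BA^S)$,
\[
\CP_i(t(y)g\varphi^\sharp)=|y|^{-1}\int_{L_\theta(\BA^S)\bks L(\BA^S)}\CP'_i(t(y)\,lg\varphi)\,dl .
\]
\end{enumerate}
\end{lm}

\begin{proof}
(1) Fourier expansion on the compact abelian group $[U/U^\circ]$ gives
\[
\int_{[U^\circ]}\varphi(ul)\psi(\theta(u))^{-1}du
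=\sum_{\theta'\in\Omega(F)}\varphi_{\theta'}(l)
=\sum_{\gamma\in L_\theta(F)\bks L(F)}\varphi_\theta(\gamma l).
\]
Integrating over $[L]$ proves the formula, provided that $\varphi_\theta$ is integrable on
$L_\theta(F)\bks L(\BA)$.

For $\xi\in C_c^\infty(U(\BA))$, the function
$\hat\xi(\theta')=\int\xi(u)\psi(\theta'(u))\,du$ is a Schwartz function on $\Omega(\BA)$, and
$(\xi*\varphi)_\theta(l)=\hat\xi(\theta^l)\varphi_\theta(l)$. By \eqref{eq:DM} for $X=U(\BA)$
and the boundedness of cusp forms, we obtain
$|\varphi_\theta(l)|\ll\sum_j|\hat\xi_j(\theta^l)|$. The map $l\mapsto\theta^l$ identifies
$L_\theta(\BA)\bks L(\BA)$ with a subset of $\Omega(\BA)$ of positive Haar measure. For $i=3$
it is all of $\Omega(\BA)$; otherwise $r\ge2$, so that $\prod_\nu(1-q_\nu^{-r})>0$. Since
$L(\BA)$ preserves the Haar measure, its restriction is the invariant measure. The Schwartz
functions $\hat\xi_j$ are integrable and $[L_\theta]$ has finite volume, which proves (1).

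(2) Apply \eqref{eq:DM} with $X=L(F_S)$ to write $\varphi=\sum_j\xi_j*\varphi_j$. The function
$\bar\xi_j(l)=\int_{L_\theta(F_S)}\xi_j(l'l)\,dl'$ is smooth and compactly supported on
$L_\theta(F_S)\bks L(F_S)$, which is an open subset of $\Omega(F_S)$. By Fourier inversion on
the abelianization of $U$, there is a Schwartz function $\Phi_j$ on $U(F_S)$ with
$\hat\Phi_j(\theta^l)=\bar\xi_j(l)$. Put
\[
\varphi^\sharp=\sum_j\Phi_j*\varphi_j\in V_\pi^S .
\]
Let $\beta$ be any continuous functional on $V_\pi$ which is invariant under $L_\theta(F_S)$
and transforms under $U(F_S)$ by $\psi\circ\theta$. Then
$\beta(l\varphi^\sharp)=\sum_j\bar\xi_j(l)\beta(l\varphi_j)$ for $l\in L(F_S)$, and so
\begin{equation}\label{eq:beta}
\int_{L_\theta(F_S)\bks L(F_S)}\beta(l\varphi^\sharp)\,dl
=\sum_j\int_{L(F_S)}\xi_j(l)\beta(l\varphi_j)\,dl=\beta(\varphi).
\end{equation}

In each of the first three rows, $t(y)$ normalizes $U$, $L$ and $L_\theta$, fixes $\theta$, and
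acts on $U/U^\circ$ with determinant $y$. So (1) and the substitution
$l\mapsto t(y)\,l\,t(y)^{-1}$ give
\[
\CP_i(t(y)g\varphi^\sharp)=|y|^{-1}\int_{L_\theta(\BA)\bks L(\BA)}\CP'_i(t(y)\,lg\varphi^\sharp)\,dl .
\]
Write $l=l_Sl^S$, and integrate over $l_S$ by applying \eqref{eq:beta} to
$\beta=\CP'_i(t(y)\,l^Sg\,\cdot\,)$.
\end{proof}

\subsection{The Euler product}\label{sec:euler}
Let $W_\varphi$ be the Whittaker function of $\varphi$ for the character
$\psi_N(u)=\psi(\im(u_{12}+u_{23})+u_{34})$ of $[N]$. All nondegenerate characters of $[N]$
are conjugate under the diagonal torus of $G(F)$, so $W_\varphi\neq0$ for $\varphi\ne0$.

Let $\nu\notin S$. The simple roots map $T(F_\nu)$ onto $(F_\nu^\times)^3$, and $E_\nu$ is
unramified. So there is $d_\nu\in T(F_\nu)$, equal to $1$ for almost all $\nu$, such that the
character $u\mapsto\psi_N(d_\nu^{-1}ud_\nu)$ of $N(F_\nu)$ is unramified. Let $W_\nu^\circ$ be
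the spherical Whittaker function of $\pi_\nu$ for this character, with $W^\circ_\nu(1)=1$.
By the uniqueness of Whittaker models, for $\varphi\in V_\pi^S$ we have
\[
W_\varphi(g)=W_{\varphi,S}(g_S)\prod_{\nu\notin S}W_\nu^\circ(d_\nu g_\nu)
\]
with a function $W_{\varphi,S}$ on $G(F_S)$. Since $W_\varphi$ is bounded, the $W^\circ_\nu$ are
bounded uniformly in $\nu$.

Put $N'=N_{12}\cap H$; this group is normalized by $w$ and $T$. Let $f^\circ_s$ be the
spherical section on $H(F_\nu)$ with $f^\circ_s(1)=1$, and define
\begin{equation}\label{eq:local}
\begin{aligned}
\CZ_\nu(s)&=\int_{ZN'(F_\nu)\bks H(F_\nu)}W^\circ_\nu(d_\nu wh)\,f_s^\circ(h)\,dh\\
&=\int_{F_\nu^\times}\int_{N'(F_\nu)\bks P^0(F_\nu)}
W^\circ_\nu(d_\nu w\,t(y)p)\,dp\;|y|^{s-9/2}\,d^\times y .
\end{aligned}
\end{equation}
Here groups of integral points have volume one. The second equality is the Iwasawa
decomposition, since $t(y)$ acts on the Lie algebra of $N'$ with determinant $y^5$. The local
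calculation of Proposition~\ref{pro:unram} will show that, for $\re s$ large, the product of
these integrals converges even when absolute values are inserted.

\begin{pro}\label{pro:euler}
Let $s_0\in\BC$. There are $\varphi^\sharp\in V^S_\pi$ and an entire function $\varepsilon_S$
with $\varepsilon_S(s_0)\neq0$ such that, for $\re s$ large,
\[
\CM(s,\varphi^\sharp)=\varepsilon_S(s)\prod_{\nu\notin S}\CZ_\nu(s).
\]
\end{pro}

\begin{proof}
Choose $\varphi\in V_\pi^S$ with $W_{\varphi,S}(w)\ne0$. Note that
$wt(y)w^{-1}=\diag(y,y,y,1,1,1)$. Hence convolving $\varphi$ with a Schwartz function
$\Phi(x)$ along $w^{-1}n(x)w$, $x\in F_S$, multiplies $W_{\varphi,S}(wt(y))$ by
$\int\Phi(x)\psi(xy)\,dx$. Take this factor to be a nonnegative bump function supported close
to $y=1$. Then $W_{\varphi,S}(wt(y))$ has compact support in $F_S^\times$, and
\[
\varepsilon_S(s)=\int_{F_S^\times}W_{\varphi,S}(wt(y))\,|y|^{s-9/2}\,d^\times y
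\]
is entire and nonzero at $s_0$.

In the third row of the table, $\psi(\theta(u))=\psi_N(wuw^{-1})$. Conjugate by $w$ and expand
along $N/N_{12}\cong n(\BG_a)$. The zeroth coefficient belongs to a character trivial on
$N_3$, so it vanishes. We get
\[
\CP'_3(g\varphi)=\sum_{a\in F^\times}W_\varphi(w\,t(a)g).
\]
Now apply Lemma~\ref{lm:unfold}(2) with $i=3$, then $i=2$, then $i=1$, each time to the vector
just obtained, and use \eqref{eq:chain}. The three spaces $L_\theta\bks L$ are the successive
quotients in the chain of unimodular groups
\[
P^0\supset P^0\cap Q^0\supset N\cap H\supset N'.
\]
So the resulting vector $\varphi^\sharp$ satisfies
\[
\CP_1(t(y)\varphi^\sharp)=|y|^{-3}\int_{N'(\BA^S)\bks P^0(\BA^S)}\
\sum_{a\in F^\times}W_\varphi(w\,t(ay)p)\,dp ,
\]
at first as an iterated integral. Multiply by $|y|^{s-3/2}$ and integrate over
$F^\times\bks\BA^\times$. The sum over $a$ unfolds this to an integral over $\BA^\times$, which
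factors as asserted by \eqref{eq:local}. The factored integral converges absolutely, and this
justifies the interchanges.
\end{proof}

\section{Unramified local $L$-functions}\label{sec:local}

In this section we decompose the symmetric algebra of $V$ under ${}^LG$, and then evaluate
$\CZ_\nu(s)$.

\subsection{The symmetric algebra of the exterior cube}
Write $\mu=(m_1,m_2,m_3;k)$ for the cocharacter
\[
y\mapsto\diag(y^{m_1},y^{m_2},y^{m_3},y^{k-m_3},y^{k-m_2},y^{k-m_1})
\]
of $T$. The six exponents, together with $k$, also form a $\sigma$-invariant weight of
$\GL_6(\BC)\times\GL_1(\BC)$. If $\mu$ is dominant, let $V_\mu$ be the irreducible
representation of highest weight $\mu$, extended to ${}^LG$ so that $\sigma$ fixes the highest
weight vector. Put
\[
\mu_0=(1,1,1;2),\quad \mu_1=(1,1,1;1),\quad \mu_2=(2,1,1;2),\quad \mu_3=(3,3,2;4).
\]
Then $\mu_0$ generates the cocharacters of $Z$, the cocharacters $\mu_2,\mu_3,\mu_1$ are dual to
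the simple roots $m_1-m_2$, $m_2-m_3$, $2m_3-k$, and $V=V_{\mu_1}$. Let $\widehat N$ be the
upper unitriangular subgroup of $\GL_6(\BC)$.

\begin{lm}\label{lm:sym}
The ring $R=(\Sym V)^{\widehat N}$ is a polynomial ring on five generators, of weights
$\mu_1$, $\mu_2$, $\mu_3$, $\mu_1+\mu_0$ and $2\mu_0$. The element $\sigma$ acts trivially on $R$.
\end{lm}

\begin{proof}
We view $\Sym V$ as the ring of polynomial functions on $V^*$. The maximal minors of a
$3\times6$ matrix define a point of $V^*$, and $\GL_6(\BC)$ acts through right multiplication.
Up to signs, arrange the vectors $e_{ijk}=e_i\wedge e_j\wedge e_k$ into coordinates
$(a,X,Y,b)\in\BC\oplus M_3\oplus M_3\oplus\BC$ on $V^*$, in such a way that the matrix
$(I_3\mid X)$ has coordinates $(1,X,X^\#,\det X)$. Here $X^\#$ is the adjugate of $X$. Then
\begin{equation}\label{eq:five}
a=e_{123},\quad Y_{31}=\pm e_{145},\quad Y_{22}=\pm e_{246},\quad
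Y_{13}=\pm e_{356},\quad b=e_{456}.
\end{equation}
The points $(1,X,X^\#,\det X)$ span $V^*$. Hence, by linearity,
$\left(\begin{smallmatrix}I_3&B\\0&I_3\end{smallmatrix}\right)$ sends $(a,X,Y,b)$ to
\[
\bigl(a,\ X+aB,\ Y+X\times B+aB^\#,\ b+\tr(YB)+\tr(XB^\#)+a\det B\bigr),
\]
where $X\times B=(X+B)^\#-X^\#-B^\#$. Likewise $\diag(A,D)\in\widehat N$ sends it to
$(a,A^{-1}XD,D^{-1}YA,b)$.

If $a\ne0$, exactly one $B$, namely $-X/a$, makes the second coordinate vanish. It gives the
point $(a,0,C/a,c/a^2)$, where
\[
C=aY-X^\#,\qquad c=a^2b-a\tr(XY)+2\det X .
\]
It is classical that the polynomials on $M_3$ invariant under left and right multiplication by
upper unitriangular matrices are generated by the three lower left corner minors. Let
$\Delta_1,\Delta_2,\Delta_3$ be these minors of $C$. Then
$R[a^{-1}]=\BC[a^{\pm1},\Delta_1,\Delta_2,\Delta_3,c]$. From
\[
\Delta_3=a^3\det Y-a^2\tr(X^\#Y^\#)+a\det X\tr(XY)-(\det X)^2
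\]
we get $c^2+4\Delta_3=a^2\CQ$, where $\CQ$ is Freudenthal's quartic
\[
\CQ=(ab-\tr XY)^2+4b\det X+4a\det Y-4\tr(X^\#Y^\#).
\]
Thus $R[a^{-1}]=\BC[a^{\pm1},\Delta_1,\Delta_2,c,\CQ]$.

On the hyperplane $a=0$, the matrix $C=-X^\#$ runs through a dense subset of $M_3$. So
$\Delta_1$, $\Delta_2$ and $c^2=-4\Delta_3$ restrict to algebraically independent functions of
$X$, while the restriction of $\CQ$ involves $b$. It follows that an expression
$\sum_{j\ge j_0}a^jF_j(\Delta_1,\Delta_2,c,\CQ)$, with polynomials $F_j$ and $F_{j_0}\ne0$, has
order exactly $j_0$ along $a=0$. Hence $R$ is the polynomial ring on
$a,\Delta_1,\Delta_2,c,\CQ$.

Let $\Sigma\subset V^*$ be the subspace on which $X=0$ and $Y$ is antidiagonal. Its coordinates
are \eqref{eq:five}. Its $\widehat N$-translates are dense in $V^*$, so restriction to $\Sigma$
is injective on $R$. The generators restrict to
\[
a,\qquad aY_{31},\qquad -a^2Y_{31}Y_{22},\qquad a^2b,\qquad a^2b^2+4a\det Y,
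\]
and their weights can be read off from \eqref{eq:five}.

Finally, the five vectors in \eqref{eq:five} represent Lagrangian subspaces, so they lie in the
$\Sp_6(\BC)$-orbit of $e_{123}$. As $\sigma$ commutes with $\Sp_6(\BC)$, it fixes all five. It
also permutes the weight lines of $V$, so it fixes $\Sigma$ pointwise. Since $\sigma$ normalizes
$\widehat N$, it preserves $R$, and therefore acts trivially on $R$.
\end{proof}

\subsection{Local $L$-functions}
Fix $\nu\notin S$, with uniformizer $\varpi$ and residue field of order $q$. Let
$t_\nu\in{}^LG$ be the Satake parameter of $\pi_\nu$. Denote by $\delta_G$ and $\delta_H$ the
modular characters of the upper triangular Borel subgroups. The Casselman--Shalika formula
states that $W^\circ_\nu(\mu(\varpi))=0$ unless $\mu$ is dominant, in which case
\begin{equation}\label{eq:CS}
W_\nu^\circ(\mu(\varpi))=\delta_G^{1/2}(\mu(\varpi))\,\tr(t_\nu\mid V_\mu).
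\end{equation}
At a split place this is the usual formula for $\GL_6\times\GL_1$. At an inert place,
\cite[Theorem 5.4]{CS80} expresses $\delta_G^{-1/2}W^\circ_\nu$ by the Weyl character formula
for the dual group of $H$ (see also \cite{GK20}). Jantzen's twisted character formula
\cite{Ja73,KLP09} identifies that expression with $\tr(t_\nu\mid V_\mu)$.

For dominant $\mu=(m_1,m_2,m_3;k)$ put $\ch(\mu)=\tr(t_\nu\mid V_\mu)\,q^{-ks}$. Since
$V_{\mu_0}$ is one-dimensional and $\mu_0(\varpi)=\varpi I_6$, we have
\[
\ch(\mu+\mu_0)=\kappa\ch(\mu),\qquad\text{where }\kappa=\omega(\varpi)q^{-2s}.
\]
Now $L(s,\pi_\nu,\wedge^3)=\sum_k\tr(t_\nu\mid\Sym^kV)\,q^{-ks}$. By Lemma~\ref{lm:sym}, the
${}^LG$-module $\Sym V$ is the direct sum of one $V_\mu$ for each monomial of weight $\mu$ in
the five generators. Let $n_1$ be the total exponent of the two generators of weights $\mu_1$
and $\mu_1+\mu_0$. Then
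\begin{equation}\label{eq:L}
(1-\kappa^2)\,L(s,\pi_\nu,\wedge^3)=\sum_{n_1,n_2,n_3\ge0}
(1+\kappa+\dots+\kappa^{n_1})\ch(n_1\mu_1+n_2\mu_2+n_3\mu_3).
\end{equation}

\subsection{Unramified calculation}

\begin{pro}\label{pro:unram}
For $\nu\notin S$ and $\re s$ large,
\[
\CZ_\nu(s)=\varepsilon_\nu(s)\,
\frac{L(s,\pi_\nu,\wedge^3)}{L(2s+1,\omega_\nu)\,L(4s,\omega_\nu^2)},
\]
where $\varepsilon_\nu$ is entire without zeros, and $\varepsilon_\nu=1$ if $d_\nu=1$. For
$\re s\geq6$, the product over $\nu\notin S$ of the integrals \eqref{eq:local}, with absolute
values inserted, converges.
\end{pro}

\begin{proof}
Substitute $h\mapsto w^{-1}d_\nu^{-1}h$ in \eqref{eq:local}. This produces the factor
$\varepsilon_\nu(s)$, a positive multiple of $\eta_s(w^{-1}d_\nu^{-1}w)$. We may therefore assume
that $d_\nu=1$ and that $\psi_\nu$ is unramified. By the Iwasawa decomposition,
\[
\CZ_\nu(s)=\sum_tW^\circ_\nu(t)\,\delta_H(t)^{-1}\int_{F_\nu}f_s^\circ(w^{-1}n(x)t)\,\psi_\nu(x)\,dx ,
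\]
where $t=\mu(\varpi)$ and $\mu=n_1\mu_1+n_2\mu_2+n_3\mu_3$ with all $n_i\ge0$.

Let $t_1,t_2,t_3$ be the first three entries of $t$, and $\lambda$ its similitude factor. From
the definition of $\mu_1,\mu_2,\mu_3$ we have $t_1t_2=\lambda t_3$ and
$t_3^2/\lambda=\varpi^{n_1}$. Therefore
\[
\eta_s(w^{-1}tw)=|\lambda|^{s+1/2},\qquad
\delta_G^{1/2}(t)\,\delta_H(t)^{-1}=|t_1t_2t_3|^{-1}|\lambda|^{3/2}=q^{n_1}|\lambda|^{-1/2}.
\]
Move $t$ to the left, replace $x$ by $\varpi^{n_1}x$, and use \eqref{eq:CS}. This gives
\begin{equation}\label{eq:sum}
\CZ_\nu(s)=\sum_{n_1,n_2,n_3\ge0}\ch(\mu)
\int_{F_\nu}f^\circ_s(w^{-1}n(x))\,\psi_\nu(\varpi^{n_1}x)\,dx .
\end{equation}
The function $f^\circ_s(w^{-1}n(x))$ equals $1$ for $|x|\le1$, and
$\omega(x)^{-1}|x|^{-2s-1}=(\kappa/q)^j$ for $|x|=q^j>1$. So the integral in \eqref{eq:sum} is
\[
1+(1-q^{-1})(\kappa+\dots+\kappa^{n_1})-q^{-1}\kappa^{n_1+1}
=(1-\kappa/q)(1+\kappa+\dots+\kappa^{n_1}).
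\]
By \eqref{eq:L}, we obtain $\CZ_\nu(s)=(1-\kappa/q)(1-\kappa^2)L(s,\pi_\nu,\wedge^3)$, as
claimed.

For the convergence, recall that the $W_\nu^\circ$ are uniformly bounded. Since
$\delta_G^{-1/2}(t)\le|\lambda|^{-9/2}$, formula \eqref{eq:CS} gives
$|\ch(\mu)|\ll|\lambda|^{\re s-9/2}$, while $\ch(0)=1$. So \eqref{eq:sum} with absolute values
inserted is $1+O(q^{9/2-\re s})$, uniformly in $\nu$, for $\re s\ge6$.
\end{proof}

\section{Poles of the exterior cube $L$-function}\label{sec:poles}

It remains to locate the poles of the global integral and to compare it with the
$L$-function.

\begin{pro}\label{pro:poles}
Let $\varphi\in V_\pi$ and let $f$ be a section. If $\omega$ is a nontrivial quadratic
character, the poles of $\CZ^*(s,\varphi,f)$ are at most simple and lie in $\{0,1\}$.
Otherwise $\CZ^*(s,\varphi,f)$ is entire.
\end{pro}

\begin{proof}
Since $\varphi$ is rapidly decreasing, Lemmas~\ref{lm:Eis} and~\ref{lm:smooth} prove the
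proposition when $\omega\ne1$. When $\omega=1$, they show that the poles are at most simple and
that the residues depend continuously on $f$. It is enough to prove that the residues vanish
for $K$-finite $f$.

The period $\CP'_5$ is an integral over $[N]$ against a character trivial on $N_3$, so it is
zero on $V_\pi$. By Lemma~\ref{lm:unfold}(1) and \eqref{eq:chain}, we get $\CP'_4=\CP_5=0$, and
then $\CP_4=0$. Hence, for $\re z$ large and every $\varphi\in V_\pi$,
\[
\int_{[\Sp_6]}\varphi(g)\,\CE_Q(g,\phi_z)\,dg
=\int_{Q(F)Q^0(\BA)\bks\Sp_6(\BA)}\phi_z(g)\,\CP_4(g\varphi)\,dg=0 .
\]
Continue in $z$, and take the value at $z=0$ and the residue at $z=3$. We find that every
element of $V_\pi$ pairs to zero on $[\Sp_6]$ with each $\CE_Q(\cdot,\phi_0)$ and with the
constants.

Let $\CR$ be a residue of $\CE^*(\cdot,f_s)$. By Lemma~\ref{lm:Eis}(3) and \eqref{eq:H}, we now
have $\int_{[\Sp_6]}\varphi(gh)\CR(gh)\,dg=0$ for all $h\in H(\BA)$. Integrating over $h$ shows
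that the corresponding residue of $\CZ^*(s,\varphi,f)$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $s_0\in\BC$, and take $\varphi^\sharp$ as in Proposition~\ref{pro:euler}. By
Lemma~\ref{lm:Mellin} and Propositions~\ref{pro:euler} and~\ref{pro:unram}, for $\re s$ large,
\[
\sum_j\CZ^*(s,\varphi_j,f_j)=b^S(s)\,\CM(s,\varphi^\sharp)
=\Bigl(\varepsilon_S(s)\prod_{\nu\notin S}\varepsilon_\nu(s)\Bigr)L^S(s,\pi,\wedge^3).
\]
The factor in parentheses is entire and nonzero at $s_0$, so this is \eqref{eq:main}. Thus
$L^S(s,\pi,\wedge^3)$ is meromorphic on $\BC$, and its order at $s_0$ equals that of the
left-hand side. As $s_0$ is arbitrary, the theorem follows from Proposition~\ref{pro:poles}.
\end{proof}

\begin{rmk}
We have not used that $E$ is a field. For $E=F\times F$ we have $G\cong\GL_6\times\GL_1$, and the
same proof gives the corresponding theorem of Ginzburg and Rallis \cite{GR00}.
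\end{rmk}

\end{document}
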